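\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\h}{\mathbb H}
\newcommand{\PP}{\mathcal P}
\newcommand{\kk}{\mathfrak k}
\newcommand{\bb}{\mathfrak b}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tM}{\widetilde M}

\begin{document}

\title[Comparison triangles and hyperbolic polygons]{Comparison Triangles and the Symplectic Geometry of Hyperbolic Polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kapovich, Millson and Treloar proved by a deformation argument that the moduli spaces $M_r(\E^3)$ and $M_r(\h^3)$ of Euclidean and hyperbolic polygons with side-lengths $r$ are symplectomorphic. We give an elementary proof by writing down a symplectomorphism: cut the polygon into triangles, replace each by the hyperbolic triangle with the same sides, and keep the dihedral angles. A closed formula shows that this map is real-analytic even where triangles collapse. We also give a short proof of their theorem that the Gauss map identifies $M_r(\h^3)$ with a weighted quotient of $(S^2)^n$.
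\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be Euclidean space $\E^3$ or hyperbolic space $\h^3$, and let $n\ge3$. A polygon in $X$ is a sequence of points $P=(x_1,\dots,x_n)$, indexed modulo $n$. Its edges are the directed segments $e_j=[x_j,x_{j+1}]$. It is degenerate if it lies on one geodesic. For $r\in(\R_{>0})^n$, let $M_r(X)$ be the space of polygons with side-lengths $r$, up to orientation-preserving isometry, and let $M_r^*(X)$ be its nondegenerate part. The two coincide unless $r$ lies on a wall, that is, on a hyperplane $\sum\pm r_j=0$.

The manifolds $M_r^*(X)$ are symplectic. The Euclidean structure, studied in \cite{KM} and \cite{Kl}, comes from the area form of the sphere. The hyperbolic one was constructed by Kapovich, Millson and Treloar \cite{KMT} from the Poisson Lie group dual to $SU(2)$. Both definitions are recalled in \S\ref{S2}. Our main purpose is to prove

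\begin{thm}\label{main}
For every $r$ there is a homeomorphism $F:M_r(\E^3)\to M_r(\h^3)$ which preserves the lengths of the diagonals from $x_1$ and restricts to a real-analytic symplectomorphism $M_r^*(\E^3)\to M_r^*(\h^3)$. In particular, if $r$ is not on a wall, then $M_r(\E^3)$ and $M_r(\h^3)$ are symplectomorphic.
\end{thm}

The last sentence is the concluding theorem of \cite{KMT} (Theorem 1.18 in the arXiv version, whose numbering we use).

The proof has two steps. Triangulate the polygon, and let $\ell_\delta$ and $\theta_\delta$ be the length of a diagonal $\delta$ and the exterior dihedral angle along it. In \S\ref{S3} we show, by summing an identity for a single triangle, that in both geometries the symplectic form is $\sum d\ell_\delta\wedge d\theta_\delta$. So the map which matches these coordinates is symplectic where they are defined. They break down when a triangle becomes flat or a diagonal shrinks to a point. In \S\ref{S4} we express the map by a formula which is analytic everywhere.

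The other comparison theorem of \cite{KMT} (Theorems 1.3, 1.5 and 3.2(iii) there) concerns the Gauss map $\gamma$. This map records the points $\xi_j\in S^2=\partial_\infty\h^3$ toward which the edges $e_j$ are directed. Let $Q_{sst}$ be the Deligne--Mostow quotient of $(S^2)^n$ with weights $r$, and $Q_{st}$ its stable part. In \S\ref{S5}, which is not needed for Theorem \ref{main}, we give a short proof of

\begin{thm}\label{gauss}
Every stable configuration is the Gauss image of exactly one polygon with side-lengths $r$. The induced map $\gamma:M_r(\h^3)\to Q_{sst}$ is a homeomorphism, and it restricts to a real-analytic diffeomorphism $M_r^*(\h^3)\to Q_{st}$.
\end{thm}

We now compare our arguments with earlier ones. In \cite{KMT} the symplectomorphism is obtained by deforming a Manin triple, assembling the symplectic quotients into a fiber bundle, proving that the symplectic class is parallel, and applying Moser's theorem. The shortest earlier proof we know is that of Alekseev, Meinrenken and Woodward \cite{AMW}, which works for every compact connected group. It combines Alekseev's linearization theorem \cite{A} with an equivariant Moser argument. Our proof is special to $SU(2)$, but it needs no deformation, cohomology, Moser flow or theory of Poisson actions. The only result quoted for Theorem \ref{main} is the ordinary symplectic reduction which defines the Euclidean structure.

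The idea of comparing a linear Poisson structure with a multiplicative one by matching action-angle variables is due to Flaschka and Ratiu (see the introduction of \cite{AM}). For Gelfand--Zeitlin systems, which are related to polygons by \cite{HK}, Alekseev and Meinrenken \cite{AM} proved by Poisson-geometric methods that the resulting map is smooth. That $\ell_\delta,\theta_\delta$ are action-angle variables is known from \cite{KM} and \cite{KMT}. The triangle identity from which we derive it is a form of Schl\"afli's formula, whose symplectic meaning is discussed in \cite{Sc}, \cite{TW} and \cite{HHKL}. What we have not found in the literature is this derivation and the formula of Lemma \ref{hinge}.

For Theorem \ref{gauss}, the arguments for semi-stability and injectivity are those of \cite{KMT}, and we repeat them in full. The main step there is surjectivity, proved by constructing a fixed point with estimates on horoballs. It was extended to other nonpositively curved spaces in \cite{KLM} and \cite{Ba}; see also \cite{Bo}. We replace this step by the classical method of continuity.

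\section{The symplectic forms in cylindrical coordinates}\label{S2}

\subsection{Based polygons}

We use coordinates $(z,h)\in\C\times\R$ on $\E^3$. For $\h^3$ we use the upper half-space $\{(z,t):t>0\}$ and put $h=\log t$. In both cases $*$ is the point $z=h=0$, with stabilizer $SO(3)$. A directed nonvertical segment $e=[x,y]$ has a length $\ell$, a rise $\eta$ and an azimuth $\phi$, where
$$
\eta=h(y)-h(x),\qquad \phi=\arg\bigl(z(y)-z(x)\bigr).
$$

Let $\PP(X)=X^{n-1}$ be the space of polygons with $x_1=*$. Let $\PP^*(X)$ be the open set of nondegenerate ones with no edge of length zero.

\begin{lem}\label{subm}
The side-length map $L:\PP^*(X)\to\R^n$ is a submersion.
\end{lem}

\begin{proof}
Suppose $\sum c_j\,d\ell(e_j)=0$ at $P$, and let $T_j$ be the unit tangent of $e_j$. Moving $x_j$ alone gives $c_{j-1}T_{j-1}=c_jT_j$ at $x_j$, for $2\le j\le n$. So either all $c_j$ vanish or $P$ is degenerate.
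\end{proof}

Thus $\tM_r^*=L^{-1}(r)$ is an analytic manifold. The group $SO(3)$ acts freely on it, with quotient $M_r^*(X)$.

\subsection{The two symplectic structures}

Give each sphere about $*$ in $\E^3$ its area form divided by its radius. By Archimedes' theorem this form is $d\arg z\wedge dh$. The edge vectors embed $\tM_r^*(\E^3)$ in the product of the spheres of radii $r_1,\dots,r_n$. Let $\omega_{\E^3}$ be the restriction of the product form.

For $\h^3$, let $B$ be the group of matrices $b=\left(\begin{smallmatrix}\lambda&w\\0&1/\lambda\end{smallmatrix}\right)$ with $\lambda>0$ and $w\in\C$. It acts simply transitively on $\h^3$, by $(z,t)\mapsto(\lambda^2z+\lambda w,\lambda^2t)$, and we identify $b$ with the point $b*$. Write $\mathfrak{sl}_2(\C)=\kk\oplus\bb$, where $\kk=\mathfrak{su}(2)$ and $\bb$ is the Lie algebra of $B$, and let $\rho_\kk,\rho_\bb$ be the projections. Both summands are isotropic for $\langle x,y\rangle=2\operatorname{Im}\operatorname{tr}(xy)$. The forms $\alpha_x=\langle x,db\,b^{-1}\rangle$, $x\in\kk$, span the cotangent spaces of $B$, and the Lu--Weinstein Poisson tensor \cite{LW} is defined by
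$$
\Pi_b(\alpha_x,\alpha_y)=\langle\rho_\kk\Ad_{b^{-1}}x,\ \rho_\bb\Ad_{b^{-1}}y\rangle .
$$
Our conventions for Hamiltonian vector fields are $V_f=\Pi(\cdot,df)$ and $\iota_{V_f}\omega=df$.

\begin{lem}\label{leaf}
The symplectic leaves of $B-\{1\}$ are the spheres about $*$, with symplectic form $d\arg z\wedge dh$.
\end{lem}

\begin{proof}
For $y\in\kk$ we have $e^{sy}b*=b\,e^{s\Ad_{b^{-1}}y}*$. As $SU(2)$ fixes $*$, the rotations $e^{sy}$ have velocity field $\hat y(b)=b\,\rho_\bb\Ad_{b^{-1}}y$. Since $\bb$ is isotropic,
$$
\Pi_b(\alpha_x,\alpha_y)=\langle\Ad_{b^{-1}}x,\rho_\bb\Ad_{b^{-1}}y\rangle=\alpha_x(\hat y).
$$
So $\Pi(\cdot,\alpha_y)=\hat y$, and the leaves are the orbits of the rotation group. For $y=\operatorname{diag}(i/2,-i/2)$ we get $\alpha_y=2\,d\lambda/\lambda=dh$, while $e^{sy}$ acts by $z\mapsto e^{is}z$. Hence $h$ generates unit speed rotation about the vertical axis. On a two-dimensional leaf this determines the form.
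\end{proof}

A based hyperbolic polygon can be written uniquely as $x_{j+1}=b_1\cdots b_j*$, with $b_1\cdots b_n=1$. This embeds $\tM_r^*(\h^3)$ in the product of the leaves of radii $r_1,\dots,r_n$. Let $\omega_{\h^3}$ be the restriction of the product form. The edge $e_j$ is a $B$-translate of $[*,b_j*]$, and $B$ preserves rises and azimuths. So in both geometries, wherever no edge is vertical,
\begin{equation}\label{omega}
\omega_X=\sum_{j=1}^n d\phi(e_j)\wedge d\eta(e_j).
\end{equation}
By construction, as $r$ varies the forms $\omega_X$ make up a smooth 2-form along the fibers of $L$, defined on all of $\PP^*(X)$. Identities involving $\omega_X$ may therefore be checked on a dense subset of $\PP^*(X)$.

\begin{defn}[\cite{KM}, \cite{KMT}]\label{def}
The symplectic structure of $M_r^*(X)$ is the 2-form whose pull-back to $\tM_r^*$ is $\omega_X$.
\end{defn}

For $\E^3$ this form exists and is symplectic by Marsden--Weinstein reduction \cite{MW}, because the sum of the edge vectors is the momentum map of $SO(3)$. We do not assume the corresponding fact for $\h^3$. It will come out of the proof of Theorem \ref{main}.

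\begin{rem}
The pairing $\langle\,,\rangle$ is scaled as in the computations of \cite[\S\S4.4, 5.2]{KMT}. A sphere of radius $\ell$ then has symplectic area $4\pi\ell$ in both geometries. Sign conventions do not affect Theorem \ref{main}, since the reflection $z\mapsto\bar z$ reverses \eqref{omega}.
\end{rem}

\section{Lengths and dihedral angles}\label{S3}

\subsection{An identity for one triangle}

Our model of $\h^3$ is conformal, so we may measure directions by Euclidean unit vectors in $\C\times\R$. At each point of a directed nonvertical segment $e$ there is a positive orthonormal frame
$$
T=(e^{i\phi}\cos\tau,-\sin\tau),\qquad W=(ie^{i\phi},0),\qquad U=(e^{i\phi}\sin\tau,\cos\tau),
$$
where $T$ is the direction of $e$ and $|\tau|<\pi/2$. Suppose $e$ lies in a totally geodesic plane with unit normal field $\nu$, and write
$$
\nu=\cos\psi\,W+\sin\psi\,U .
$$
Then $\psi=\psi(e,\nu)$ is the angle between this plane and the vertical plane through $e$, so it is constant along $e$. For a smooth family of pairs $(e,\nu)$ we define a 2-form on the parameter space by
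$$
\Omega(e,\nu)=d\eta\wedge d\phi+d\ell\wedge d\psi .
$$
Reversing $e$ replaces $(\eta,\phi,\ell,\psi)$ by $(-\eta,\phi+\pi,\ell,\pi-\psi)$, so it changes the sign of $\Omega$.

A nondegenerate oriented triangle has a normal $\nu$, given by the right-hand rule. We call the triangle \emph{generic} if $\nu$ is neither horizontal nor vertical at any vertex. In that case no side is vertical.

\begin{lem}\label{tri}
On the space of generic triangles in $X$, with cyclically directed sides $e_1,e_2,e_3$ of varying lengths,
$$
\Omega(e_1,\nu)+\Omega(e_2,\nu)+\Omega(e_3,\nu)=0 .
$$
\end{lem}

\begin{proof}
Let $X=\E^3$. We have $d\nu\cdot(T\times\nu)=d\psi+dW\cdot U=d\psi-\sin\tau\,d\phi$ and $\eta=-\ell\sin\tau$. Hence
$$
\eta\,d\phi+\ell\,d\psi=d\nu\cdot(\ell T\times\nu).
$$
The three edge vectors $\ell T$ add up to zero, so these three 1-forms do too. Now apply $d$.

Let $X=\h^3$. A side $e=[x,y]$ is an arc of a semicircle $\tau\mapsto(z_0+\rho e^{i\phi}\sin\tau,\rho\cos\tau)$. So $s=\int_0^\tau d\tau'/\cos\tau'$ is an arc-length parameter on $e$. At an endpoint of $e$, let $\nu_3$ be the vertical component of $\nu$ and $\chi$ the argument of its horizontal component. Rotating $\nu$ by $-\phi$ about the vertical gives the unit vector
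$$
v=(\sin\psi\sin\tau,\ \cos\psi,\ \sin\psi\cos\tau).
$$
Archimedes' formula for the area form of the unit sphere, taken about two different axes, gives $dv_3\wedge d\arg(v_1+iv_2)=dv_2\wedge d\arg(v_3+iv_1)$. That is,
$$
d\nu_3\wedge d(\chi-\phi)=\sin\psi\,d\tau\wedge d\psi .
$$
Dividing by $\nu_3=\sin\psi\cos\tau$ we find
\begin{equation}\label{vertex}
d\log|\nu_3|\wedge d\chi=d\log|\nu_3|\wedge d\phi+ds\wedge d\psi .
\end{equation}
The left side depends only on the triangle and the vertex. Call it $\sigma_x$ at $x$ and $\sigma_y$ at $y$. Along $e$ the quantities $\phi$, $\psi$ and $\nu_3/t=\sin\psi/\rho$ are constant. So from $x$ to $y$ the function $\log|\nu_3|$ increases by $\eta$, while $s$ increases by $\ell$. Subtracting \eqref{vertex} at $x$ from \eqref{vertex} at $y$ gives $\Omega(e,\nu)=\sigma_y-\sigma_x$. The sum over the three sides is zero.
\end{proof}

\begin{rem}
For $\h^3$, the lemma is the exterior derivative of Schl\"afli's formula for the tetrahedron spanned by the triangle and the ideal point $\infty$.
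\end{rem}

\subsection{Summation over a triangulation}

Fix a triangulation of the abstract $n$-gon by $n-3$ directed diagonals, and orient its triangles compatibly with the boundary. We call $P$ generic if all its triangles are generic. This is an open dense condition on $\PP(X)$. A diagonal $\delta$ is traversed forward by one triangle, with normal $\nu^+$, and backward by another, with normal $\nu^-$. Let $\theta_\delta\in\R/2\pi\mathbb Z$ be the angle from $\nu^-$ to $\nu^+$ about $\delta$. It is defined whenever these two triangles are nondegenerate, and can be measured at any point of $\delta$.

\begin{prop}\label{darboux}
At every generic polygon, $\omega_X=\sum_\delta d\ell_\delta\wedge d\theta_\delta$.
\end{prop}

\begin{proof}
Add the identities of Lemma \ref{tri} for all the triangles and restrict to a fiber of $L$. The edges of $P$ have constant length, so by \eqref{omega} they contribute $-\omega_X$. Since $\theta_\delta=\psi(\delta,\nu^+)-\psi(\delta,\nu^-)$, the diagonal $\delta$ contributes $\Omega(\delta,\nu^+)-\Omega(\delta,\nu^-)=d\ell_\delta\wedge d\theta_\delta$.
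\end{proof}

\section{The symplectomorphism from $M_r(\E^3)$ to $M_r(\h^3)$}\label{S4}

In this section we identify both spaces with $\R^3$ by the exponential map at $*$. This gives two $SO(3)$-invariant distances $d_E$ and $d_H$ on $\R^3$. Let $p,q$ be linearly independent. In either geometry, the sides of the triangle $(0,p,q)$ at $0$ have lengths $|p|$ and $|q|$, they meet at the usual angle between $p$ and $q$, and the normal at $0$ is $\nu=p\times q/|p\times q|$. Only the third side differs. We correct it by rotating $q$ about $\nu$.

\subsection{The comparison rotation}

\begin{lem}\label{hinge}
There is a real-analytic map $A:\R^3\times\R^3\to SO(3)$ with the following properties.
\begin{itemize}
\item[(i)] $A(Rp,Rq)=RA(p,q)R^{-1}$ for all $R\in SO(3)$.
\item[(ii)] Let $(0,p,q)$ be nondegenerate with normal $\nu$ at $0$, and put $q'=A(p,q)q$. Then $A(p,q)$ fixes $\nu$, the triangle $(0,p,q')$ is nondegenerate with normal $\nu$ at $0$, and $d_H(p,q')=d_E(p,q)$.
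\end{itemize}
There is also such a map $A'$ with $d_E$ and $d_H$ interchanged.
\end{lem}

\begin{proof}
In either geometry, $a,b,c$ are the sides of a nondegenerate triangle exactly when they satisfy the strict triangle inequalities. By the laws of cosines, the angles $\beta_E,\beta_H\in(0,\pi)$ opposite to $c$ satisfy
$$
\tan^2\frac{\beta_E}2=\frac{c^2-(a-b)^2}{(a+b)^2-c^2},\qquad
\tan^2\frac{\beta_H}2=\frac{\cosh c-\cosh(a-b)}{\cosh(a+b)-\cosh c}.
$$
The function
$$
D(x,c)=\frac{\cosh x-\cosh c}{x^2-c^2}=\sum_{j,k\ge0}\frac{x^{2j}c^{2k}}{(2j+2k+2)!}
$$
is analytic and positive on $\R^2$, and even in each variable. Put
$$
m_\pm=\sqrt{D(a\pm b,c)},\qquad u=\frac{m_+-m_-}{m_++m_-}.
$$
Then $m_+\tan(\beta_H/2)=m_-\tan(\beta_E/2)$. Hence $e^{i\beta_H/2}$ is a positive multiple of
$$
m_+\cos\frac{\beta_E}2+i\,m_-\sin\frac{\beta_E}2=\frac{m_++m_-}2\,e^{i\beta_E/2}\,(1+ue^{-i\beta_E}).
$$
This, and the same computation with the two angles interchanged, give
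\begin{equation}\label{angle}
\frac{\beta_H-\beta_E}2=\arg(1+ue^{-i\beta_E}),\qquad
\frac{\beta_E-\beta_H}2=\arg(1-ue^{-i\beta_H}).
\end{equation}

The function $u(a,b,c)$ is analytic on all of $\R^3$, and $|u|<1$. It is even in $c$. It is odd in $a$ and in $b$, because changing either sign interchanges $m_+$ and $m_-$. By Taylor expansion at the points of the coordinate planes, it follows that
$$
u=ab\,g(a^2,b^2,c^2),
$$
where $g$ is analytic at every point of the closed octant $[0,\infty)^3$.

Regard $\R^3$ as the imaginary quaternions. A nonzero quaternion $\mu$ defines the rotation $v\mapsto\mu v\mu^{-1}$. Let $A(p,q)$ and $A'(p,q)$ be the rotations defined, respectively, by
\begin{equation}\label{quat}
1-g\bigl(|p|^2,|q|^2,d_E(p,q)^2\bigr)\,pq
\quad\text{and}\quad
1+g\bigl(|p|^2,|q|^2,d_H(p,q)^2\bigr)\,pq .
\end{equation}
These quaternions never vanish, since $|g\,pq|=|u|<1$. They are analytic in $(p,q)$, since $d_E^2$ and $d_H^2$ are. (For the latter, $\cosh d_H$ is analytic, and $y\mapsto\cosh\sqrt y$ is entire with positive derivative on $[0,\infty)$.) Property (i) is clear.

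If $p$ and $q$ make an angle $\beta$ and have normal $\nu$, then $pq=-p\cdot q+p\times q=-|p||q|\,e^{-\nu\beta}$. So the quaternions \eqref{quat} are the complex numbers in \eqref{angle}, with $\nu$ in place of $i$. Thus $A$ is the rotation about $\nu$ through $\beta_H-\beta_E$, and it changes the angle at $0$ from $\beta_E$ to $\beta_H$. Likewise $A'$ changes it from $\beta_H$ to $\beta_E$. This proves (ii).
\end{proof}

\subsection{The comparison map for polygons}

We now use the triangulation by the diagonals directed away from $x_1=0$. Its triangles are $\triangle_k=(0,x_k,x_{k+1})$, $2\le k\le n-1$. Define $F:\PP(\E^3)\to\PP(\h^3)$ by
$$
F(x_2,\dots,x_n)=(R_2x_2,\dots,R_nx_n),\qquad R_2=1,\quad R_{k+1}=R_k\,A(x_k,x_{k+1}).
$$

\begin{prop}\label{diffeo}
$F$ is an $SO(3)$-equivariant real-analytic diffeomorphism. It preserves the side-lengths and the $\ell_\delta$. Where all $\triangle_k$ are nondegenerate, it also preserves the $\theta_\delta$.
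\end{prop}

\begin{proof}
By Lemma \ref{hinge}, $F$ is analytic and equivariant. Suppose all the triangles $\triangle_k$ of $P$ are nondegenerate, with normals $N_k$ at $0$. The $k$-th triangle of $F(P)$ is the image under $R_k$ of $(0,x_k,A(x_k,x_{k+1})x_{k+1})$. So its hyperbolic side-lengths are the Euclidean side-lengths of $\triangle_k$, and its normal at $0$ is $R_kN_k=R_{k+1}N_k$. For $3\le k\le n-1$, the single rotation $R_k$ therefore carries $(x_k,N_{k-1},N_k)$ to the corresponding triple for $F(P)$. Hence the dihedral angle along $[0,x_k]$ is unchanged. So are $x_2$ and $N_2$.

The same statements hold for the map $F':\PP(\h^3)\to\PP(\E^3)$ built from $A'$. In either geometry, a polygon with nondegenerate triangles is determined by $x_2$, $N_2$, the lengths and the dihedral angles, as one sees by attaching the triangles one at a time. So $F'F$ and $FF'$ are the identity on dense sets. By continuity they are the identity everywhere, and $F$ preserves the lengths everywhere.
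\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{diffeo}, $F$ induces a homeomorphism $M_r(\E^3)\to M_r(\h^3)$ for each $r$. A based polygon is degenerate exactly when its stabilizer in $SO(3)$ is nontrivial. So $F$ maps $\PP^*(\E^3)$ onto $\PP^*(\h^3)$, and it commutes with $L$.

The polygons $P$ such that $P$ and $F(P)$ are both generic form an intersection of two open dense sets. At such polygons Propositions \ref{darboux} and \ref{diffeo} give
$$
F^*\omega_{\h^3}=\sum_\delta d\ell_\delta\wedge d\theta_\delta=\omega_{\E^3}.
$$
By continuity $F^*\omega_{\h^3}=\omega_{\E^3}$ on all of $\PP^*(\E^3)$, hence on every fiber $\tM_r^*$. Since $F$ is equivariant and $\omega_{\E^3}$ descends to a symplectic form on the quotient, so does $\omega_{\h^3}$. The induced analytic diffeomorphism $M_r^*(\E^3)\to M_r^*(\h^3)$ identifies the two forms.
\end{proof}

We also recover the description of the bending flows given in \cite{KM} and \cite{KMT}.

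\begin{cor}
Let $\delta$ be any diagonal. Where $\ell_\delta\ne0$, the Hamiltonian flow of $\ell_\delta$ on $M_r^*(X)$ turns the part of the polygon on one side of $\delta$ about $\delta$ at unit speed. The lengths of noncrossing diagonals Poisson commute.
\end{cor}

\begin{proof}
Choose a triangulation containing $\delta$. Let $V$ be the velocity field of the bending, applied to a part which does not have $x_1$ as an interior vertex. It preserves all the lengths and dihedral angles of the triangulation except $\theta_\delta$, and we choose its sense so that $V\theta_\delta=-1$. By Proposition \ref{darboux}, $\iota_V\omega_X=d\ell_\delta$ at generic polygons, hence by continuity wherever $\ell_\delta\ne0$. This flow preserves the length of every diagonal which does not cross $\delta$.
\end{proof}

\section{The Gauss map and the weighted quotient}\label{S5}

Give the $j$-th point of a configuration $\xi\in(S^2)^n$ the weight $r_j$. Then $\xi$ is called stable if each point of $S^2$ carries less than half of the total weight, and semi-stable if each carries at most half. A semi-stable configuration which is not stable determines an unordered partition of $\{1,\dots,n\}$ into two sets of equal weight. The space $Q_{sst}$ is the quotient of the semi-stable set in which stable configurations are identified if they lie in one $PSL_2(\C)$-orbit, and the others if they determine the same partition.

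We use two basic facts from \cite[\S4]{DM}. The space $Q_{sst}$ is Hausdorff. Its stable part $Q_{st}$ is a complex manifold, over which the stable configurations form a principal $PSL_2(\C)$-bundle. All polygons below are hyperbolic with side-lengths $r$, unless stated otherwise.

\begin{lem}\label{sst}
The configuration $\gamma(P)$ is semi-stable, and it is stable exactly when $P$ is nondegenerate. The classes of degenerate polygons correspond bijectively to the points of $Q_{sst}-Q_{st}$.
\end{lem}

\begin{proof}
Move a given point of $S^2$ to $\infty$, and let $I=\{j:\xi_j=\infty\}$. Along $e_j$ the height $h$ increases by $r_j$ if $j\in I$, and decreases by at most $r_j$ otherwise. As $P$ is closed, $\sum_{j\in I}r_j\le\sum_{j\notin I}r_j$. Equality forces every edge to be vertical, so that $P$ is degenerate.

Conversely, the edges of a degenerate polygon split, according to their direction, into two sets of equal total length. This partition determines the polygon up to $PSL_2(\C)$, and every partition into sets of equal weight occurs.
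\end{proof}

\begin{lem}\label{open}
$\gamma$ is a real-analytic diffeomorphism of $M_r^*(\h^3)$ onto an open subset of $Q_{st}$.
\end{lem}

\begin{proof}
Let $\xi$ be stable. Let $f_j:\h^3\to\h^3$ move each point a distance $r_j$ toward $\xi_j$, and put $f_\xi=f_n\circ\cdots\circ f_1$. Polygons with Gauss image $\xi$ correspond, through their first vertex, to fixed points of $f_\xi$.

If $\xi_j=\infty$, then $f_j(z,t)=(z,e^{r_j}t)$. So $df_j$ strictly shortens every nonzero vector except those tangent to a geodesic ending at $\xi_j$, which it carries isometrically along that geodesic. A stable configuration has at least three distinct points, and they cannot all be ends of one geodesic. Hence $\|df_\xi\|<1$ everywhere.

It follows that $f_\xi$ strictly decreases distances, so it has at most one fixed point. At a fixed point $1-df_\xi$ is invertible. By the analytic implicit function theorem, the stable $\xi$ for which there is a fixed point form an open set, on which the fixed point is an analytic function of $\xi$. So $\gamma$ is an equivariant analytic diffeomorphism from the manifold of all nondegenerate polygons onto this open set. Now divide by $PSL_2(\C)$.
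\end{proof}

\begin{proof}[Proof of Theorem \ref{gauss}]
By the two lemmas, $\gamma(M_r^*)=\gamma(M_r)\cap Q_{st}$ is open in $Q_{st}$. It is also closed in $Q_{st}$, because $M_r$ is compact and $Q_{sst}$ is Hausdorff.

Suppose $Q_{st}\ne\emptyset$. Then each $r_j$ is less than the sum of the others. So there is a convex planar Euclidean polygon with these sides, and applying $F$ shows that $M_r^*(\h^3)\neq\emptyset$. Moreover, all configurations of $n$ distinct points are then stable. They form a connected dense set, so $Q_{st}$ is connected. Therefore $\gamma(M_r^*)=Q_{st}$.

By equivariance every stable configuration is the Gauss image of a polygon, and uniqueness was shown in the proof of Lemma \ref{open}. Finally, by Lemma \ref{sst}, $\gamma:M_r\to Q_{sst}$ is a continuous bijection from a compact space to a Hausdorff space, hence a homeomorphism.
\end{proof}

\end{document}
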